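\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Common cores of Heegaard splittings of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V \cup_F W$ and $P \cup_G Q$ be Heegaard splittings of a closed,
orientable 3-manifold $M$, where $G$ has positive genus. We show that some
core of the handlebody $P$ can be isotoped onto $F$. There is no restriction
on $M$, on the genus of $F$, or on the reducibility of either splitting. As a
corollary, a single stabilization of $V \cup_F W$ always suffices for the two
splittings to have a core in common, so that both are splittings of one knot
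exterior. Another corollary is that every Heegaard surface of a manifold of
Heegaard genus $g \geq 1$ contains a knot of tunnel number $g-1$.
\end{abstract}

\maketitle

\section{Introduction}

Two Heegaard splittings of a 3-manifold become isotopic after enough
stabilizations, and it was long thought that one stabilization of the larger
might be enough. Hass, Thompson and Thurston \cite{HTT}, Bachman
\cite{Bachman2} and Johnson \cite{Johnson1} showed that this is false. In this
paper we ask what one stabilization does achieve in general.

Upper bounds on the number of stabilizations come from placing one splitting
in a good position with respect to the other, or to some third surface.
Rubinstein and Scharlemann \cite{RS} do this for strongly irreducible
splittings of non-Haken manifolds. Derby-Talbot \cite{DT} compares splittings
which differ by a Dehn twist along a torus, assuming that the torus meets a
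handlebody in annuli. Johnson \cite{Johnson2} compares a spine of one splitting
with a sweep-out of the other, and gives the bound $\frac32 p + 2q - 1$ for the
stable genus of splittings of genera $p$ and $q$. The best position one could
ask for is that part of a spine of one splitting lie on the other surface.
Statements of this kind underlie the classification of splittings of $S^3$ and
of lens spaces \cite{ST1, BO}; see also \cite{GST}. They are also known for the
core of a Dehn filling, provided that the filling is complicated compared with
the genus of the surface \cite{FP}.

We prove such a statement with no hypotheses on the manifold or on the
splittings (see Section~\ref{definitions} for the terminology).

\begin{theorem}
\label{MainTheorem}
Let $M$ be a closed, orientable 3-manifold, and let $V \cup_F W$ and
$P \cup_G Q$ be Heegaard splittings of $M$, with $G$ of positive genus. Then
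some core of $P$ is isotopic in $M$ to a simple closed curve in $F$.
\end{theorem}

In particular $M$ may be toroidal, either splitting may be weakly reducible,
and either genus may be arbitrarily larger than the other. For stabilization
this means the following.

\begin{corollary}
\label{OneStabilization}
Let $V' \cup_{F'} W'$ be obtained by stabilizing $V \cup_F W$ once. Then, after
isotopy, there is a knot $c$ which is a core of both $V'$ and $P$. Thus $F'$ and
$G$ are both Heegaard surfaces of the exterior of $c$.
\end{corollary}

The stabilization cannot be omitted: the cores of the two Heegaard solid tori
of $L(5,2)$ are not homologous, even up to sign. Taking $G$ to have minimal
genus, we obtain a constraint on all Heegaard surfaces of $M$, however large
their genus.

\begin{corollary}
\label{Tunnel}
Suppose $M$ has Heegaard genus $g \geq 1$. Every Heegaard surface $F$ of $M$
contains a knot $c$ of tunnel number $g-1$, the least value possible in $M$.
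Cutting $M$ along $F$ and regluing by any power of the Dehn twist along $c$
gives a manifold of Heegaard genus at most $g$.
\end{corollary}

We deduce Theorem~\ref{MainTheorem} from a result which uses much less than the
fact that $Q$ is a handlebody.

\begin{theorem}
\label{General}
Let $P$ be a handlebody of positive genus in a closed, orientable 3-manifold
$M$, and suppose that $X = \overline{M - P}$ is irreducible. Assume that
$\partial P$ is compressible in $X$, but that no essential curve of
$\partial P$ bounds disks in both $P$ and $X$. Then every Heegaard surface of
$M$ contains a curve isotopic to a core of $P$.
\end{theorem}

Takao \cite[Conjecture 5]{Takao} conjectured, in an equivalent form, that the
stable genus is always at most $p+q$. We do not prove this, and we do not
improve the numerical bound of \cite{Johnson2}.
Corollary~\ref{OneStabilization} is the first step of an induction which would
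give $p+q$. Section~\ref{stablegenus} explains why our proof does not supply the
later steps.

The method is thin position, in the line of Gabai \cite{Gabai}, Casson and
Gordon \cite{CG}, and Scharlemann and Thompson \cite{ST1, ST2}. Splitting
surfaces with boundary are due to Bachman \cite{Bachman1}, and related theories
for a link, graph or handlebody in a 3-manifold appear in
\cite{HS, TT, Johnson2}. Our departure is to forget the part of each surface
which lies in $P$. We thin inside $X$ alone, and keep track only of the fact
that the boundary curves bound disks in $P$. The thinning cannot stop while this
remains true, and a core appears at the moment it would fail.

\section{Definitions}
\label{definitions}

Manifolds are connected and orientable, and a {\em curve} is a simple closed
curve. A {\em Heegaard splitting} $V \cup_F W$ expresses $M$ as two
handlebodies with common boundary $F$. It is {\em reducible} if an essential
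curve of $F$ bounds disks on both sides. To {\em stabilize} it, one transfers
to $V$ a neighborhood of a boundary parallel arc in $W$.

\begin{definition}
A {\em meridian} of a handlebody $P$ is a curve in $\partial P$, possibly
inessential, which bounds a disk in $P$. A {\em core} of $P$ is a knot isotopic
in $P$ to a curve of $\partial P$ which crosses some meridian exactly once.
\end{definition}

\noindent Equivalently, a core is the central circle of a solid torus summand
of $P$. Removing an open neighborhood of a core leaves a compression body.

\begin{remark}
\label{planar}
Let $R \subset \partial P$ be a planar surface whose boundary curves are
meridians. Then every curve in $R$ is a meridian. Indeed, $\pi_1(R)$ is
normally generated by its boundary curves, and Dehn's lemma applies.
\end{remark}

From here through Section~\ref{proofgeneral}, $P$ and $X$ are as in
Theorem~\ref{General}, $G = \partial P = \partial X$, and $V \cup_F W$ is a
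Heegaard splitting of $M$. Surfaces in $X$ are compact, two-sided and properly
embedded. A curve or properly embedded arc in a surface $H$ is {\em essential}
if it does not cut a disk from $H$. A {\em half ball} is a ball in $X$ bounded
by a disk in $G$ together with a properly embedded disk.

\begin{definition}
A {\em disk for} a surface $H \subset X$ is an embedded disk $D$, with interior
disjoint from $H \cup G$, such that $\partial D$ is either a curve in $H$ or the
union of an arc in $H$ and an arc in $G$. We call $D \cap H$ the {\em trace} of
$D$, and say $D$ is {\em essential} if its trace is. {\em Surgery} along $D$
means compression or boundary compression, as appropriate.
\end{definition}

\begin{remark}
\label{surgery}
Let $H'$ be a component of the result of surgery on a connected surface $H$.
Every curve in $H'$ can be pushed off the copies of $D$, and so is isotopic
into $H$. If $D$ is essential then $\chi(H') > \chi(H)$. For a separating trace
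this holds because neither piece is a sphere, and, when the trace is an arc,
neither is a disk.
\end{remark}

\section{Compression bodies with boundary}

This section records the properties of the pieces into which we will cut $X$.

\begin{definition}
A {\em body} is a connected submanifold $C \subset X$ built as follows. Start
with a collar $H \times [0,1]$ of a connected surface $H = \partial_+ C$, with
$\partial H \times [0,1] \subset G$. Add neighborhoods of pairwise disjoint
disks for $H \times \{1\}$, called the {\em defining disks}. Then cap off some
of the resulting spheres and disks by balls and half balls. The rest of the
frontier of $C$ is denoted $\partial_- C$, and we write
$\partial_G C = C \cap G$.
\end{definition}

Dually, $C$ is a regular neighborhood of a {\em spine}, which is the union of
$\partial_- C$ and a graph having one edge transverse to each defining disk. The
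edge lies in $G$ when the trace of the disk is an arc. The complement of the
spine in $C$ is a product $H \times [0,1)$.

\begin{lemma}
\label{facts}
Let $C$ be a body.
\begin{enumerate}
\item There is no essential disk for $\partial_- C$ in $C$.
\item Any disk for $\partial_+ C$ in $C$ may be taken to be one of the defining
disks. Cutting along it yields one or two bodies.
\item Suppose that neither $\partial_+ C$ nor any component of $\partial_- C$
is a sphere or a disk. If $C$ contains no essential disk for $\partial_+ C$,
then $C$ is a product $\partial_+ C \times [0,1]$.
\item If another body $C'$ meets $C$ exactly in $\partial_+ C'$, and this is a
component of $\partial_- C$, then $C \cup C'$ is a body.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual facts about compression bodies, in the form used in
\cite{Bachman1}. For (1), the double of $C$ along $\partial_G C$ is a
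compression body, possibly with sphere boundary components. An essential disk
for $\partial_- C$ would give a compression of its negative boundary.
Statement (2) is the standard innermost disk and outermost arc argument, which
changes the defining disks by slides until they miss the given disk. In (3) the
defining disks are all inessential, and the spheres and disks they cut off are
all capped. For (4), push the traces of the defining disks of $C'$ off the
copies of the defining disks of $C$, and extend them through the collar.
\end{proof}

The next observation is what will carry a core from $G$ to $F$.

\begin{lemma}
\label{project}
If $C$ is a body, then every curve in $\partial_G C$ is isotopic in $C$ to a
curve in $\partial_+ C$.
\end{lemma}

\begin{proof}
Let $H = \partial_+ C$. The surface $\partial_G C$ consists of the annuli
$\partial H \times [0,1]$, one band for each defining disk whose trace is an
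arc, and one disk for each half ball. Push the curve off these disks. Next push
each band across the neighborhood of its defining disk, onto a neighborhood of
the trace in $H \times \{1\}$. The defining disks are disjoint, so this is an
isotopy. The curve now lies in
$(\partial H \times [0,1]) \cup (H \times \{1\})$, and this surface is isotopic
to $H$.
\end{proof}

\section{Meridional splittings}
\label{splittings}

We now describe the decompositions of $X$ over which we will minimize.

\begin{definition}
\label{meridional}
A {\em meridional splitting} of $X$ is a finite collection of disjoint,
connected, transversely oriented surfaces, each called {\em thick} or
{\em thin}, which cut $X$ into bodies and satisfy the following conditions.
\begin{enumerate}
\item For each body $C$, the surface $\partial_+ C$ is thick and the components
of $\partial_- C$ are thin. Either the transverse orientation points into $C$
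along $\partial_+ C$ and out of $C$ along $\partial_- C$, in which case $C$ is
{\em upper}, or it does the opposite, in which case $C$ is {\em lower}.
\item No closed path meets the surfaces and has all of its crossings positive.
\item The boundary curves of all the surfaces are meridians of $P$.
\item For each body $C$, every component of $\partial_G C$ is planar.
\item Every curve in a thick surface is isotopic in $M$ to a curve in $F$.
\end{enumerate}
Its {\em complexity} is the list of the non-negative integers $2 - \chi(H)$,
for $H$ thick, written in non-increasing order. Complexities are compared
lexicographically.
\end{definition}

\noindent This is a well-ordering. The complexity drops when entries are
deleted, or when an entry is replaced by finitely many smaller ones.

\begin{lemma}
\label{exists}
A meridional splitting exists.
\end{lemma}

\begin{proof}
Isotope a spine $K$ of $P$ into a collar of $F$, with generic projection to $F$.
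Push into $W$ a short overpass at each crossing and one more short arc of each
edge, and push the rest of $K$ into $V$. Then $K \cap V$ and $K \cap W$ are
forests parallel into $F$. Regard $P$ as a thin neighborhood of $K$, and take
$H = F \cap X$ as the only surface.

A tree of $K \cap V$ with $r$ endpoints gives $r-1$ disjoint disks for $H$.
Surgery along them merges the corresponding $r$ boundary curves into a single
curve which bounds a disk in $G$. After doing this for every tree, compress
around each of these curves and along a complete system of disks for $V$. What
is left of $V \cap X$ is a union of balls and half balls. Hence $V \cap X$ is a
body, and so is $W \cap X$. Their intersections with $G$ are boundaries of
neighborhoods of trees with the ends removed, and these are planar. The other
conditions are immediate.
\end{proof}

\begin{lemma}[The Thinning Lemma]
\label{thinning}
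Suppose that no core of $P$ is isotopic into $F$. Then a meridional splitting of
least complexity has the following properties.
\begin{enumerate}
\item[(a)] None of its surfaces is a sphere or a disk.
\item[(b)] Each body $C$ contains an essential disk for $\partial_+ C$.
\item[(c)] If two bodies share a thick surface $H$, then the trace of an
essential disk for $H$ in one of them meets the trace of every essential disk
for $H$ in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A thin sphere bounds a ball, since $X$ is irreducible. The boundary of a
thin disk is a meridian of $P$, so by the hypothesis of Theorem~\ref{General} it
is inessential in $G$, and the disk cuts off a half ball. In either case delete
the thin surface together with all surfaces inside the ball or half ball. At
least one of these is thick. The body on the outside has been capped off, so it
is still a body, and its intersection with $G$ has gained at most a disk. This
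is a meridional splitting of lower complexity, a contradiction.

If a thick surface were a sphere or a disk, its two bodies would now have empty
negative boundary. Then $X$ would be a ball or $S^3$, which it is not.

\smallskip

(b) Suppose $C$ contains no such disk. By (a) and Lemma~\ref{facts}(3), $C$ is a
product between a thick surface $H$ and a thin surface $S$. Let $C'$ be the body
on the other side of $S$, and $C''$ the body on the other side of $H$. These are
both upper or both lower, and they are distinct by condition (2). By
Lemma~\ref{facts}(4), $B = C' \cup C \cup C''$ is a body with
$\partial_+ B = \partial_+ C'$.

Delete $H$ and $S$. Conditions (1), (3) and (5) are unaffected. So is (2),
because a path crossing $B$ between $\partial_+ B$ and $\partial_- B$ can be
rerouted to respect the orientations of $S$ and $H$.

It remains to check (4). The surface $\partial_G B$ is made of planar surfaces
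glued along the meridians $\partial H \cup \partial S$. If one of its components
is not planar, then the graph recording these gluings contains a cycle. So
$\partial_G B$ contains a curve $c$ which crosses one of these meridians exactly
once, and $c$ is a core of $P$. By Lemma~\ref{project} it is isotopic into the
thick surface $\partial_+ C'$, and hence into $F$, contrary to assumption. Thus
(4) holds, and we have lowered the complexity, a contradiction.

\smallskip

(c) Let $C_-$ and $C_+$ be the lower and upper bodies of $H$. Suppose
$D_\pm \subset C_\pm$ are essential disks for $H$ with disjoint traces. Consider
the three regions
$$
C_- - N(D_-), \qquad \bigl(C_- - N(D_-)\bigr) \cup N(D_+), \qquad
C_- \cup N(D_+).
$$
Shrink the first slightly and enlarge the last slightly, so that each lies
inside the next. Let $H_-$, $S$ and $H_+$ be their respective frontiers in
$C_- \cup C_+$. Thus $H_\pm$ is obtained from $H$ by surgery along $D_\pm$, and
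$S$ by surgery along both disks. Replace $H$ by the components of $H_-$ and
$H_+$, declared thick, and those of $S$, declared thin.

Below $H_-$ we have $C_-$ cut along $D_-$, and above $H_+$ we have $C_+$ cut
along $D_+$. These are unions of bodies by Lemma~\ref{facts}(2), and they meet
$G$ in planar surfaces. Between $H_\pm$ and $S$ is a collar of $H_\pm$ with a
neighborhood of $D_\mp$ attached. This is a union of bodies meeting $G$ in
annuli and at most one pair of pants. Conditions (1), (2) and (4) follow. By
Remark~\ref{surgery}, condition (5) holds and the complexity has dropped. So
condition (3) must fail.

The curves of $\partial H_\pm$ lie in $\partial_G C_\pm$, so they are meridians
by Remark~\ref{planar}. Therefore some curve of $\partial S$ is not a meridian.
It follows that both traces are arcs, as otherwise $\partial S$ is parallel to
$\partial H_-$ or to $\partial H_+$. Let $\beta_\pm = D_\pm \cap G$. The curves
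$\partial S$ are obtained from $\partial H_+$ by a band move along $\beta_-$. A
band sum of two different meridians is a meridian, so both ends of $\beta_-$ lie
on one component $u$ of $\partial H_+$. The band move replaces $u$ by two curves
$u'$ and $u''$, which bound a pair of pants with $u$. If either is a meridian
then so is the other, so neither is.

Suppose first that both ends of $\beta_-$ lie on one component $v$ of
$\partial H$, dividing it into two arcs. If $\beta_+$ had an end on each of
these arcs, the band move along $\beta_+$ would put the ends of $\beta_-$ on
different components of $\partial H_+$. So one of the two arcs contains no end
of $\beta_+$. Its union with $\beta_-$ is parallel to $u'$ or $u''$. But this
curve lies in $\partial_G C_-$, so it is a meridian by Remark~\ref{planar}, a
contradiction.

Hence $\beta_-$ joins different components $v$ and $w$ of $\partial H$. Its ends
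lie on the same component of $\partial H_+$, so $\beta_+$ also joins $v$ to $w$.
Let $c \subset G$ be the curve made of $\beta_+$, an arc of $w$, $\beta_-$, and
an arc of $v$. The arcs $\beta_+$ and $\beta_-$ lie on opposite sides of $H$, so
after a small isotopy $c$ crosses the meridian $v$ exactly once. Thus $c$ is a
core of $P$. Pushing $\beta_+$ across $D_+$ and $\beta_-$ across $D_-$ isotopes
$c$ to a curve in $H$, since the traces are disjoint. By (5), $c$ is isotopic
into $F$, contrary to assumption.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem~\ref{General}}
\label{proofgeneral}

Suppose no core of $P$ is isotopic into $F$, and take a meridional splitting of
least complexity. Let $\mathcal S$ be the union of its thin surfaces. We will
use a compressing disk for $G$ to contradict the Thinning Lemma.

We use the following standard operation several times. Suppose a disk $E$ meets
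a surface in a component which is inessential in that surface. Then some such
component cuts from the surface a disk with interior disjoint from $E$. Surgery
on $E$ along this disk gives either a disk and a sphere, or two disks. We keep
one disk, which meets the surface in fewer components. If $E$ is a compressing
disk for $G$, we can keep a compressing disk for $G$.

Choose a compressing disk $D$ for $G$ in $X$ which meets $\mathcal S$ in the
least number of components. By the operation above, all of these components are
essential in $\mathcal S$. If there are none, let $E = D$ and
$\sigma = \emptyset$. Otherwise let $E \subset D$ be an innermost disk or, if
there are no curves of intersection, an outermost disk. Then $E$ is an essential
disk for $\mathcal S$, and we let $\sigma$ be its trace. In both cases $E$ lies
in the union $C_- \cup C_+$ of the two bodies of some thick surface $H$.

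By Lemmas~\ref{thinning}(b) and~\ref{facts}(2), we may choose spines for $C_-$
and $C_+$ so that each has an edge dual to an essential disk. The complement of
the spines in $C_- \cup C_+$ is a product $H \times (-1,1)$, with level surfaces
$H_t$. We use the product structure to identify each $H_t$ with $H$, and the two
sides of $H_t$ with $C_-$ and $C_+$. Put $E$ in general position, so that:
\begin{itemize}
\item $E$ misses the vertices of the spines, meets their edges transversely, and
is vertical near $\sigma$;
\item $E$ and $E \cap G$ have only finitely many tangencies with the $H_t$, all
non-degenerate and at different levels.
\end{itemize}
Call a level $t$ without tangencies {\em low} if some component of $E \cap H_t$
is the trace of an essential disk for $H_t$ on the side of $C_-$. Define
{\em high} in the same way using $C_+$.

\medskip

\noindent{\bf Claim 1.} {\em Every level without tangencies is low or high.}

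\smallskip

Suppose that all components of $E \cap H_t$ are inessential in $H_t$. Remove
them by surgery. Keep the disk containing $\sigma$ if $\sigma \neq \emptyset$,
and a compressing disk for $G$ otherwise. The resulting disk $E'$ lies in one of
the two bodies. If $\sigma \neq \emptyset$, this contradicts
Lemma~\ref{facts}(1). If $\sigma = \emptyset$, then $\partial E'$ lies in a
planar surface bounded by meridians. By Remark~\ref{planar} it is an essential
curve of $G$ which bounds disks in both $P$ and $X$, contrary to hypothesis.

So some component is essential in $H_t$. Among the essential components choose
$\gamma$ to be a curve innermost in $E$ or, if all are arcs, an arc outermost on
the side away from $\sigma$. The subdisk of $E$ cut off by $\gamma$ meets $H_t$
only in $\gamma$ and in inessential components. Removing the latter by surgery,
and always keeping the disk containing $\gamma$, gives a disk for $H_t$ with
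trace $\gamma$. This proves the claim.

\medskip

\noindent{\bf Claim 2.} {\em Levels near $-1$ are not high, and levels near $1$
are not low.}

\smallskip

For $t$ near $-1$, the intersection $E \cap H_t$ consists of the traces of small
disks dual to edges of the spine of $C_-$, and possibly a copy of $\sigma$. All
of these miss the trace of a further disk dual to any chosen edge. We can choose
this disk to be essential. If $t$ were high, this would contradict
Lemma~\ref{thinning}(c). The other statement is symmetric.

\medskip

By the two claims there are a low level $t_0$ and a high level $t_1 > t_0$ with
at most one tangency between them. Project $E \cap H_{t_0}$ and $E \cap H_{t_1}$
to $H$. If there is no tangency, the two projections are isotopic, and we push
one off the other. Passing a center adds or removes an inessential component.
Passing a saddle performs one band move, and passing a saddle on the boundary
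performs a band move with $\partial H$. In every case the two projections can be
isotoped to be disjoint. So there are essential disks for $H$ in $C_-$ and $C_+$
with disjoint traces. This contradicts Lemma~\ref{thinning}(c) and proves
Theorem~\ref{General}. \qed

\subsection{Proof of Theorem~\ref{MainTheorem}}

If $P \cup_G Q$ is irreducible, Theorem~\ref{General} applies with $X = Q$.
Suppose it is reducible. We induct on the genus of $G$.

If $G$ is a torus, then $M = S^1 \times S^2$. By Waldhausen's theorem
\cite{Waldhausen}, $F$ is obtained from $G$ by stabilizations. The core of $P$
is isotopic into $G$, and so into $F$.

If $G$ has genus at least two, there is a separating sphere $\Sigma$ which meets
$G$ in one essential curve. It expresses $(M,G)$ as
$(M_1,G_1) \# (M_2,G_2)$, with both $G_i$ of positive genus. Let $P_1$ be the
handlebody of $G_1$ coming from $P$. We can isotope $F$ to meet $\Sigma$ in a
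single curve. This is clear if $\Sigma$ bounds a ball. Otherwise it is
Scharlemann's strong Haken theorem \cite{Scharlemann}, which states that a
Heegaard surface can be isotoped to meet any given essential sphere in a single
curve.

Thus $F = F_1 \# F_2$, where $F_i$ is a Heegaard surface of $M_i$. By induction,
a core $c$ of $P_1$ is isotopic in $M_1$ to a curve in $F_1$. By general
position we may take $c$, the curve and the isotopy to avoid the ball used to
form the connected sum. So the isotopy takes place in $M$ and ends in $F$.
Finally, a core of $P_1$ is a core of $P$. \qed

\subsection{Stabilizing, and the corollaries}

\begin{proof}[Proof of Corollary~\ref{OneStabilization}]
Let $c \subset F$ be the curve given by Theorem~\ref{MainTheorem}. Remove a
short open interval from $c$, and push the interior of the remaining arc into
$W$. This gives a boundary parallel arc $\alpha$, so $V' = V \cup N(\alpha)$ is
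a handlebody of the once stabilized splitting. The knot $c$ is isotopic to a
curve of $\partial V'$ which runs once over the new handle, so it is a core of
$V'$. An ambient isotopy of $P \cup_G Q$ makes the same knot a core of $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Tunnel}]
Apply Theorem~\ref{MainTheorem} with $G$ of genus $g$. The exterior of $c$ has a
Heegaard splitting of genus $g$. No knot exterior in $M$ has one of smaller
genus, since filling it in would give a smaller splitting of $M$. So $c$ has
tunnel number $g-1$. Regluing along $F$ by a power of the twist along $c$ is a
Dehn surgery on $c$, and $G$ remains a Heegaard surface after every such
surgery.
\end{proof}

\section{The stable genus}
\label{stablegenus}

We end by saying exactly what is missing for the bound $p+q$. Let $F$ and $G$
have genera $p$ and $q$. By Corollary~\ref{OneStabilization}, one stabilization
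lets us drill a common core. This turns $P$ into a compression body with $q-1$
one-handles attached to a collar of its inner boundary.

Suppose that each further one-handle could be drilled at the cost of one more
stabilization. After $q$ steps all of $P$ would be gone, and $F$, stabilized $q$
times, would be a Heegaard surface of the handlebody $Q$. Such a surface is a
stabilization of $G$ by \cite{ST3}. This would be a common stabilization of
genus $p+q$.

Our argument gives only the first step. Once $P$ has an inner boundary, one of
the pieces $\partial_G C$ in Lemma~\ref{exists} contains a punctured copy of it.
Condition (4) of Definition~\ref{meridional} then fails from the start, and a
boundary compression can produce a curve parallel to the inner boundary instead
of a meridian or a new core. We do not know how to treat this case.

\end{document}
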